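# When can one think globally? A complete criterion for the Bouchard–Eynard recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard and Eynard proved that their global topological recursion agrees with the local one under certain hypotheses on the spectral curve. Later work gave more general sufficient conditions. We give a necessary and sufficient condition, valid for every reduced spectral curve, with arbitrary ramification, poles and singularities. Each branch has an explicit lift to a symplectic chart. The local recursion is symmetric exactly when the lifts are immersed. The global recursion then agrees with it exactly when the lifts are also disjoint. Both properties are decided by $\omega_{0,3}$. The classification contains infinite families of admissible ramification points that violate the usual condition $r\equiv\pm1 \pmod s$.

## 1. Previous results

Topological recursion [EO, BHLMR] computes multidifferentials $\omega_{g,n}$ by taking residues at the ramification points of a map $x$. The local form uses only the sheets that meet at each such point. Bouchard and Eynard [BE] introduced a global form that uses all sheets. Their main theorem says that the two agree under three hypotheses:

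1. $dx$ and $dy$ have no common zero.
2. Each fibre contains at most one zero of $dx$.
3. $y(p)\ne y(q)$ whenever $dx(p)=0$ and $q\neq p$ lies in the fibre of $p$.

They left open whether the last hypothesis can be removed.

The best later results known to me are as follows. Write $x=z^r$ and $y\,dx=\sum_k\tau_kz^k\,dx/x$, and let $s_0$ be the least exponent that occurs and is not divisible by $r$.

* Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN] used $\mathcal W$-algebras to prove that the local recursion is symmetric when $1\le s_0\le r+1$ and $r\equiv\pm1\pmod{s_0}$. They showed that the congruence is needed among coprime pairs $(r,s_0)$. This is still the standard admissibility condition; see for instance [BBD].
* Borot, Kramer and Schüler [BKS] studied the recursion on singular curves. They gave sufficient conditions for symmetry in all genera, weaker ones in genus zero, and necessary conditions coming from $\omega_{0,3}$ and $\omega_{0,4}$.
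* Borot, Bouchard, Chidambaram, Kramer and Shadrin [BBCKS] gave sufficient conditions for the equality of the global and local recursions on locally admissible curves. They deduced analyticity in suitable families.

The generalized recursion of [ABDKS] is global by construction, but its correlators differ in general from those of Bouchard and Eynard. It does not decide the questions considered here.

## 2. Definitions and results

### 2.1. The recursions

A *spectral curve* consists of the following data.

* A proper holomorphic map $x:\Sigma\to\Sigma_0$ of Riemann surfaces, with finite fibres. The surfaces need not be compact or connected.
* A meromorphic form $\lambda=y\,dx$ on $\Sigma$. We assume the curve is *reduced*: $y$ takes distinct values on a generic fibre.
* A symmetric bidifferential $B=\omega_{0,2}$ whose only pole is a double pole on the diagonal, with biresidue $1$.
* A finite set $R\subset\Sigma$ containing every ramification point that lies in $X=x^{-1}(x(R))$.

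In [BE], $R$ is the set of zeros of $dx$. One may also take $R$ to be a union of fibres.

Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$, omitting $(g,n)=(0,1)$. For disjoint finite sets of variables $A,J$, let
$$\mathcal W(A;J)=\sum_{\mathcal P}\prod_{Y\in\mathcal P}\omega_{|Y|}(Y),$$
where $\mathcal P$ runs over the set partitions of $A\sqcup J$ all of whose blocks meet $A$.

Suppose $x(q)=x(p)$ and $z$ is near $p$. Write $\mathfrak f_q(z)$ for the set of points near $q$ that lie over $x(z)$. Differentials at such points are compared by identifying their factors $dx$. Consider the sum
$$\sum_{Z\neq\emptyset}\frac{\hbar^{|Z|}\,\mathcal W(\{z\}\cup Z;J)}{\prod_{w\in Z}(\lambda(z)-\lambda(w))}.\tag{1}$$
We call it $I_p^{\rm loc}(z;J)$ when $Z\subset\mathfrak f_p(z)\setminus\{z\}$, and $I_p^{\rm all}(z;J)$ when $Z\subset x^{-1}(x(z))\setminus\{z\}$. For $|J|=n$ and $2g-1+n>0$, the recursion is
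$$\omega_{g,n+1}(z_0,J)=-[\hbar^{2g-1+n}]\sum_{p\in R}\operatorname*{Res}_{z=p}\Big(\int_*^zB(z_0,\cdot)\Big)I_p(z;J).\tag{2}$$
There are three versions.

| Correlators | Integrand $I_p$ | Base point $*$ |
|---|---|---|
| local, $\omega^{\rm loc}$ | $I_p^{\rm loc}$ | $p$ |
| global, $\omega^{\rm glob}$ | $I_p^{\rm all}$ | a fixed $o\notin X$ in each component |
| pointed, $\omega^{\rm pt}$ | $I_p^{\rm all}$ | $p$ |

The first two are the recursions of [BE], with the same signs; Section 4 shows that the base point is immaterial in the local one. The third is the type of recursion used near singular points in [BKS], without the crosscap term.

If some correlator fails to be symmetric, fix any ordering of its arguments in later steps. None of our statements depends on this choice.

### 2.2. The lift of a branch

Fix a fibre, and use $x$ also for a coordinate on the base centred at its image. At a point $p$ of the fibre, choose $z$ with $x=z^r$ and expand $\lambda=\sum_k\tau_kz^k\,dx/x$. Put
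$$\rho=\gcd\big(\{r\}\cup\{k\le0:\tau_k\ne0\}\big),\qquad \xi=z^\rho,\qquad N=r/\rho .$$
Then
$$x=\xi^N,\qquad\lambda=(\phi(\xi)+v(z))\frac{dx}{x},\qquad \phi\in\mathbb C[\xi^{-1}],\qquad v=\sum_{k>0}\tau_kz^k.$$
By the definition of $\rho$,
$$\phi(\zeta\xi)\not\equiv\phi(\xi)\quad\text{if }\zeta^N=1,\ \zeta\ne1.\tag{3}$$

Changing $z$ rotates $\xi$ by an arbitrary $N$-th root of unity. We normalise the coordinates in the fibre so that two pairs $(N,\phi)$ that differ by such a rotation are equal.

Let $s=\operatorname{ord}_pv$ and $m=\lceil\rho/s\rceil$. If $v\equiv0$, reducedness forces $\rho=1$, and we set $m=1$.

**Definition.** The *lift* of $p$ is the holomorphic plane curve germ
$$(a,b)=\Big(\frac{\xi}{v^{m-1}},\ \frac{v^m}{\xi}\Big).$$
Thus $a(p)=0$, $v=ab$ and $\xi=av^{m-1}$. The *centre* of $p$ is the tuple $(N,\phi,m,b(p))$. We call $p$ *immersed* if $da$ and $db$ do not both vanish at $p$.

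For distinct points $p,q$ of a fibre, with coordinates $z,w$, set $\iota(p,q)=0$ if their centres differ. Otherwise let $\iota(p,q)$ be the intersection multiplicity of their lifts:
$$\iota(p,q)=\dim\mathbb C\{z,w\}\big/\big(a(z)-a(w),\,b(z)-b(w)\big)\ \ge 1.$$
Here and below, functions of $z$ are those attached to $p$, and functions of $w$ are those attached to $q$. Finally, put $\iota_p=\sum_{q\ne p}\iota(p,q)$, the sum running over the fibre of $p$.

Proposition 5 shows that $\iota$ and the property of being immersed do not depend on the coordinates. The change of variables is symplectic, since $da\wedge db=d\log\xi\wedge dv$.

A point has centre $(1,0,1,c)$ exactly when $y$ is finite there with value $c$. Its lift is then simply $(x,y)$.

If $v\not\equiv0$, then $\operatorname{ord}a=\rho-(m-1)s\in[1,s]$ and $\operatorname{ord}b=ms-\rho\in[0,s-1]$. When $\rho=ms$ we have $b=(\tau_s+\tau_{s+1}z+\cdots)^m$. Hence $p$ is immersed if and only if
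$$\rho=1,\qquad\text{or}\qquad\rho\equiv\pm1\!\!\pmod s,\qquad\text{or}\qquad s\mid\rho\ \text{ and }\ \tau_{s+1}\ne0.\tag{4}$$

### 2.3. Results

**Theorem 1 (local recursion).** For any spectral curve, the following are equivalent.

(a) $\omega^{\rm loc}_{0,3}$ is symmetric.

(b) All $\omega^{\rm loc}_{g,n}$ are symmetric.

(c) Every $p\in R$ is immersed.

**Theorem 2 (global recursion).** For any spectral curve, the following are equivalent.

(a) $\omega^{\rm glob}_{0,3}$ is symmetric.

(b) All $\omega^{\rm glob}_{g,n}$ are symmetric and equal to $\omega^{\rm loc}_{g,n}$.

(c) Every $p\in R$ is immersed and has $\iota_p=0$.

**Theorem 3 (pointed recursion).** For any spectral curve, the following are equivalent.

(a) $\omega^{\rm pt}_{0,3}$ and $\omega^{\rm pt}_{0,4}$ are symmetric.

(b) All $\omega^{\rm pt}_{g,n}$ are symmetric and equal to $\omega^{\rm loc}_{g,n}$.

(c) Every $p\in R$ is immersed and has $\iota_p\le1$.

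So the global recursion requires the lifted curve to be smooth at the points of $R$. The pointed recursion also allows ordinary nodes, and no other singularities.

The proofs also yield a limit theorem. The local recursion uses only $\Sigma$, $B$ and the germs of $x,\lambda$ at $R$, so we may perturb $x$ and $\lambda$ near $R$ alone. Let $U=\bigsqcup_{p\in R}U_p$ be a union of small coordinate discs. A *separated approximation* is a sequence of reduced data $(x_j,\lambda_j)$ on $U$, together with bidifferentials $B_j$ as above, such that:

* $x_j\to x$ on $U$, $\lambda_j\to\lambda$ on $U\setminus R$, and $B_j-B\to0$ on $\Sigma^2$, all locally uniformly;
* for each $(x_j,\lambda_j)$, any two distinct points in the same disc and the same fibre have $\iota=0$.

For large $j$, let $R_j$ be the set of critical points of $x_j$ close to $R$. Let $\omega^j_{g,n}$ be the local correlators of $(x_j,\lambda_j,B_j,R_j)$.

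**Theorem 4 (limits).** In a separated approximation, suppose all points of all $R_j$ are immersed. Then $\omega^j_{g,n}\to\omega^{\rm loc}_{g,n}$ locally uniformly on $(\Sigma\setminus R)^n$ for $2g-2+n>0$. Moreover, every point of $R$ is immersed.

### 2.4. What is new

* Theorems 2 and 3 replace sufficient conditions by exact ones, in all genera and with no admissibility assumption. Their sufficiency parts overlap with [BE, BKS, BBCKS] on the curves treated there.
* Theorem 1 classifies all branches, with any number of Puiseux pairs. Condition (4) includes two kinds of contributing ramification points outside the standard admissibility condition: those with $s\mid\rho$ and $1<s<\rho$, and those with $N>1$ and $\rho>1$.
* In the setting of [BE], with $y$ finite on $R$, Theorem 2(c) is precisely hypotheses 1 and 3. So hypothesis 3 cannot be dropped for any such curve. Theorem 3 says exactly how far it can be weakened by moving the base point.

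Apart from standard complex analysis, we use one external result.

> **Eynard–Orantin symmetry** ([EO]; see [BS, ABCO] for local curves and general $B$). If every point of $R$ is a simple ramification point at which $y$ is holomorphic and $dy\neq0$, then all $\omega^{\rm loc}_{g,n}$ are symmetric.

Several ideas come from earlier work. The contour argument of Section 5 originates in [BE] and was developed rigorously in [BBCKS]. The link between $r\equiv\pm1\pmod s$ and symplectic changes of variables appears in [BBCKS, Appendix A]. Testing symmetry on $\omega_{0,3}$ and $\omega_{0,4}$ follows [BBCCN, BKS], and Step 1 of Lemma 6 is a form of their abstract loop equations.

## 3. A residue pairing

Let $p,q$ be points of one fibre, possibly equal, with coordinates $z,w$. Put $\mathcal O=\mathbb C\{z,w\}$. For $F\in\mathcal O$, define meromorphic functions of $z$ by
$$T_{pq}F=\sum_{w\in\mathfrak f_q(z)}\frac{F(z,w)\,dw}{\lambda(z)-\lambda(w)}\quad(p\ne q),\qquad
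T_{pp}F=\sum_{w\in\mathfrak f_p(z)\setminus\{z\}}\frac{(z-w)^2F(z,w)\,dw}{\lambda(z)-\lambda(w)}.$$
Set $L_{pq}(F)=\operatorname{Res}_{z=0}(T_{pq}F)\,dz$.

Write $\delta f=f(z)-f(w)$ if $p\ne q$, and $\delta f=(f(z)-f(w))/(z-w)$ if $p=q$. In both cases,
$$\delta(f_1f_2)=f_1(z)\,\delta f_2+f_2(w)\,\delta f_1.\tag{5}$$

**Proposition 5.** Let $K_{pq}$ be the largest ideal of $\mathcal O$ on which $L_{pq}$ vanishes. Then $K_{pq}=(\delta a,\delta b)$ if the centres of $p$ and $q$ agree, and $K_{pq}=\mathcal O$ otherwise. This ideal has finite codimension.

*Proof.* **Step 1: removing the polar parts.** The curve $z^{r_p}=w^{r_q}$ is a union of branches $t\mapsto(t^\alpha,ct^\beta)$. The number $L_{pq}(F)$ is a sum of residues at $t=0$, one for each branch. The diagonal is omitted if $p=q$.

On a branch, $\phi_p(\xi(z))-\phi_q(\xi(w))$ is a polynomial in $t^{-1}$, while $v(z)-v(w)=O(t)$. If the polynomial is nonzero, then $\lambda(z)-\lambda(w)$ has a pole at $t=0$, and the branch contributes nothing.

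Suppose the polynomial is zero. Then $N_p=N_q=N$, since $N$ is the least common denominator of the exponents of $\phi$ as a function of $x$. On the branch we have $\xi(w)=\zeta\xi(z)$ with $\zeta^N=1$. Our normalisation gives $\phi_p=\phi_q$, and then (3) gives $\zeta=1$.

So $L_{pq}=0$ if the pairs $(N,\phi)$ differ. Assume from now on that they agree. Only the curve $h:=\delta\xi=0$ contributes, and on it $\lambda(z)-\lambda(w)=N(v(z)-v(w))\,d\xi/\xi$. On this curve $\xi'(w)=-\partial_wh$ if $p\neq q$, and $\xi'(w)=-(z-w)\partial_wh$ if $p=q$. In both cases,
$$L_{pq}(F)=-\frac1N\operatorname*{Res}_{z=0}\sum_{w:\,h=0}\frac{F\,\xi(z)}{\delta v}\,\frac{dz}{\partial_wh}.\tag{6}$$
If $p=q$ and $\rho=1$, the sum is empty and $\delta a=1$, so the claim holds. We now exclude this case.

**Step 2: duality.** Up to sign, $h$ is a Weierstrass polynomial in $w$, of some degree $d\ge1$, with distinct roots for $z\ne0$. The ring $\mathcal A=\mathcal O/(h)$ is free over $\mathbb C\{z\}$ with basis $1,w,\dots,w^{d-1}$.

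By Lagrange interpolation, $\sum_{h=0}w^k/\partial_wh$ equals $0$ for $0\le k<d-1$ and $\pm1$ for $k=d-1$. The pairing $(\Phi,G)\mapsto\sum_{h=0}\Phi G/\partial_wh$ is therefore unimodular on $\mathcal A$. Hence $\Phi\in\mathcal A[1/z]$ lies in $\mathcal A$ if and only if
$$\operatorname*{Res}_{z=0}\sum_{h=0}\frac{\Phi G\,dz}{\partial_wh}=0\quad\text{for all }G\in\mathcal A.$$

By reducedness, $\delta v$ is invertible in $\mathcal A[1/z]$, and $(\delta\xi,\delta v)$ has finite codimension. Taking $\Phi=F\xi/\delta v$ in (6), we find
$$K_{pq}=\big((\delta\xi,\delta v):\xi(z)\big),\tag{7}$$
where $(I:c)=\{F:cF\in I\}$. In particular $K_{pq}$ has finite codimension.

**Step 3: the case $m_p=m_q=m$.** In the factorial ring $\mathcal O$, if $c$ is coprime to $G_2$, then $((cG_1,G_2):c)=(G_1,G_2)$. We apply this twice.

From $\xi=v^{m-1}a$ and (5), we have $(\delta\xi,\delta v)=(v(z)^{m-1}\delta a,\delta v)$. If $m\ge2$, then $v(z)^{m-1}$ is a unit times a power of $z$, and $z\nmid\delta v$ because $v(w)\not\equiv0$. So for every $m$,
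$$K_{pq}=\big((\delta a,\delta v):a(z)\big).$$
From $v=ab$ we have $(\delta a,\delta v)=(a(z)\delta b,\delta a)$. Again $a(z)$ is a unit times a power of $z$, and $z\nmid\delta a$. Therefore $K_{pq}=(\delta a,\delta b)$. This is the unit ideal if $b(p)\ne b(q)$.

**Step 4: the case $m_p\ne m_q$.** Formula (7) is symmetric in $p,q$, because $\xi(z)\equiv\xi(w)$ modulo $\delta\xi$. So assume $k=m_p<m_q$. The function $c(w)=\xi(w)/v(w)^k$ is holomorphic and vanishes at $q$. Moreover,
$$\xi(z)\big(1-b(z)c(w)\big)=\delta\xi+c(w)\big(v(w)^k-v(z)^k\big)\in(\delta\xi,\delta v).$$
Thus $K_{pq}$ contains the unit $1-b(z)c(w)$. ∎

For $p=q$, the values of $\delta a$ and $\delta b$ at the origin are $a'(0)$ and $b'(0)$. Also, an ideal of codimension $\iota$ contains $z^\iota$. We obtain:

**(P1)** $L_{pp}=0$ if and only if $p$ is immersed.

**(P2)** For $p\ne q$, $L_{pq}=0$ if and only if $\iota(p,q)=0$.

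**(P3)** For $p\ne q$, every $T_{pq}F$ has a pole of order at most $\iota(p,q)$.

Since $K_{pq}$ has finite codimension, $L_{pq}$ is determined by its values on polynomials.

## 4. Comparing the local and global integrands

For $z$ near a point $q$, expand
$$B(z_0,z)=\sum_{k\ge1}\beta_{q,k}(z_0)\,d(z^k).$$
The form $\beta_{q,k}$ has its only pole at $q$, with principal part $z_0^{-k-1}dz_0$. By induction, each $\omega^{\rm loc}_{g,n}$ with $2g-2+n>0$ is a finite linear combination of products of forms $\beta_{q,k}$ with $q\in R$.

In this section we assume that all local correlators are symmetric, and we use them in every integrand. Statements about series in $\hbar$ hold coefficient by coefficient.

For a set $A$ of at least two points in a generic fibre,
$$\sum_{z\in A}\ \prod_{w\in A\setminus\{z\}}(y(z)-y(w))^{-1}=0.$$
So the sum of $I^{\rm loc}_q$ over the sheets at $q$ is zero. Hence $I^{\rm loc}_q$ has no residue at $q$, and the base point in the local recursion is immaterial. At each step of the recursion, this uses only the symmetry of the earlier correlators.

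Let $Q$ be a nonempty set of points, other than $p$, in the fibre of $p$. Let $I_{p|Q}$ be the sum of those terms of $I^{\rm all}_p$ for which $\{q\neq p: Z\cap\mathfrak f_q(z)\ne\emptyset\}=Q$. Then
$$I_p^{\rm all}-I_p^{\rm loc}=\sum_{Q\ne\emptyset}I_{p|Q}.\tag{8}$$

**Lemma 6.** Suppose each point of $\{p\}\cup Q$ is in $R$ or is unramified. Fix $J$ outside $R\cup\{p\}\cup Q$. Then $I_{p|Q}(z;J)$ has a pole of order at most $\sum_{q\in Q}\iota(p,q)$ at $p$.

*Proof.* Write $q_0=p$ and $Q=\{q_1,\dots,q_k\}$.

**Step 1: one point.** Let $q$ be one of the $q_i$, and let $J'$ lie outside $R\cup\{q\}$. We claim that
$$E_q(z;J')=\omega_{|J'|+1}(z,J')+I_q^{\rm loc}(z;J')$$
is holomorphic at $q$. Note that $E_q$ is the local sum (1) with the term $Z=\emptyset$ included.

The term $B(z,J')$, present when $|J'|=1$, is holomorphic at $q$. By (2), the rest of $\omega_{|J'|+1}(z_0,J')$ equals
$$-\sum_{q'\in R}\sum_{l\ge1}\beta_{q',l}(z_0)\operatorname*{Res}_{z=q'}z^lI^{\rm loc}_{q'}(z;J').$$
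If $q\in R$, its principal part at $q$ cancels that of $I_q^{\rm loc}$, since the latter has no residue. If $q\notin R$, it is holomorphic at $q$, and $I^{\rm loc}_q=0$ because $q$ is unramified.

**Step 2: several points.** Take independent variables $w_i$ near $q_i$, for $0\le i\le k$. Define
$$H(w_0,\dots,w_k)=\sum_{A_0,\dots,A_k}\mathcal W(A_0\sqcup\dots\sqcup A_k;J)\prod_{i=0}^k\ \prod_{w\in A_i\setminus\{w_i\}}\frac{\hbar}{\lambda(w_i)-\lambda(w)},$$
where $w_i\in A_i\subset\mathfrak f_{q_i}(w_i)$. This is holomorphic on a product of small punctured discs.

Separating the blocks that meet a set $A$ from those that do not gives
$$\mathcal W(A\sqcup A';J)=\sum_{A''\subset A',\ J''\subset J}\mathcal W(A;A''\sqcup J'')\,\mathcal W(A'\setminus A'';J\setminus J'').$$
Apply this with $A=A_i$. With the other variables fixed, $H$ becomes a linear combination of forms $E_{q_i}(w_i;J')$, with coefficients independent of $w_i$. By Step 1, the Laurent expansion of $H$ has no negative power of $w_i$. This holds for every $i$, so $H$ is holomorphic at $(q_0,\dots,q_k)$.

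**Step 3: partial fractions.** For a nonempty set $A\subset\mathfrak f_{q_i}(z)$ with $i\ge1$,
$$\prod_{w\in A}\frac1{\lambda(z)-\lambda(w)}=\sum_{w_i\in A}\frac1{\lambda(z)-\lambda(w_i)}\prod_{w\in A\setminus\{w_i\}}\frac1{\lambda(w_i)-\lambda(w)}.$$
Applying this to each set $Z\cap\mathfrak f_{q_i}(z)$ yields
$$I_{p|Q}(z;J)=\hbar^k\sum_{\substack{w_i\in\mathfrak f_{q_i}(z)\\1\le i\le k}}\frac{H(z,w_1,\dots,w_k)}{\prod_{i=1}^k(\lambda(z)-\lambda(w_i))}.$$

Divide $H$ by the relations $w_i^{r_{q_i}}=z^{r_p}$. This replaces it by a finite sum of terms $H_\alpha(z)\,dz\prod_iw_i^{\alpha_i}dw_i$, with $H_\alpha$ holomorphic. Each such term contributes $\hbar^kH_\alpha(z)\,dz\prod_iT_{pq_i}(w^{\alpha_i})$. The bound now follows from (P3). ∎

In particular, $I^{\rm all}_p-I^{\rm loc}_p$ has a pole of order at most $\iota_p$, for all $g$ and $n$. The proof uses only the germs of $x$ and $\lambda$ at $R\cup\{p\}\cup Q$, so it also applies to data perturbed on discs.

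## 5. Passing to a limit

**Lemma 7.** In a separated approximation, suppose all $\omega^j_{g,n}$ are symmetric. Then for $2g-2+n>0$ they converge to $\omega^{\rm loc}_{g,n}$, locally uniformly on $(\Sigma\setminus R)^n$. In particular, all $\omega^{\rm loc}_{g,n}$ are symmetric.

*Proof.* We use induction on $2g-2+n$. Fix a compact set $M\subset\Sigma\setminus R$. Choose $\varepsilon>0$ so small that the discs $V_p=\{|x|\le2\varepsilon\}\subset U_p$ are compact and miss $M$. We also require that on $V_p\setminus\{p\}$ the function $y$ is finite and separates the sheets.

For large $j$, Rouché's theorem shows that $x_j$ has degree $r_p$ on $V_p$ over the disc of radius $3\varepsilon/2$. Its critical points in $V_p$ lie in $D_{p,j}=\{z\in V_p:|x_j(z)|<\varepsilon\}$.

Let $I_{p,j}$ be the sum (1) for the $j$-th data, taken over all $r_p$ sheets in $V_p$. For $J$ in $M$, it is a single-valued meromorphic form near $\overline{D_{p,j}}$. By (8), Lemma 6 and separation, at each point $q\in\overline{D_{p,j}}$ it differs from the local integrand at $q$ by a holomorphic form. That local integrand is zero if $q\notin R_j$, and has no residue if $q\in R_j$.

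We may therefore move all base points in $D_{p,j}$ to $p$ and apply the residue theorem. For $z_0$ and $J$ in $M$,
$$\omega^j_{g,n+1}(z_0,J)=-[\hbar^{2g-1+n}]\sum_{p\in R}\frac1{2\pi i}\oint_{\partial D_{p,j}}\Big(\int_p^zB_j(z_0,\cdot)\Big)I_{p,j}(z;J).$$

Parametrise the contour by $x_j=\varepsilon e^{i\theta}$, with $0\le\theta\le2\pi r_p$. Over this circle, the local inverses of $x_j$ converge uniformly, with their derivatives, to those of $x$. They stay in a compact subset of $\Sigma\setminus R$, away from each other and from $M$. The denominators in (1) converge to nonvanishing limits, and the numerators converge by induction.

The limit is the integral over $|x|=\varepsilon$ of the local integrand of the limit curve. By (2), it equals $\omega^{\rm loc}_{g,n+1}(z_0,J)$. ∎

## 6. Sufficiency

### 6.1. Proof of Theorem 1, (c) ⇒ (b)

We construct a separated approximation, with $B_j=B$, to which Eynard–Orantin symmetry applies. We work at one point $p\in R$ at a time.

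If $\rho=1$, we do not perturb: put $\tilde\xi=\xi$ and $\tilde v=v$. On a small punctured disc $y$ is finite and separates the sheets, so the separation condition holds.

**The perturbation for $\rho\ge2$.** Since $p$ is immersed, one of $b=v^m/\xi$ and $1/a=v^{m-1}/\xi$ is unramified at $p$ as a map to $\mathbb P^1$. In the second case $m\ge2$, because $\rho\geq2$. So there is $k\ge1$ such that
$$u=v^k/\xi$$
is unramified at $p$. Shrink $U_p$ so that:

* $u$ is injective and unramified near $\overline{U_p}$, with no zero or pole except possibly at $p$;
* $|v|<1$ on $\overline{U_p}$;
* $|\phi(\zeta\eta)-\phi(\eta)|>2$ whenever $\zeta^N=1$, $\zeta\ne1$ and $0<|\eta|\le2\max_{\overline{U_p}}|\xi|$.

The last condition can be met because, by (3), the difference is a nonzero polynomial in $1/\eta$ without constant term.

We make three choices of arbitrarily small parameters. They are possible because a meromorphic function has only countably many critical values.

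1. Choose $t$ so that $\tilde v=v+tz$ has only simple zeros. It suffices that $-t$ be a regular value of $v/z$ different from $v'(0)$.
2. Choose distinct regular values $c_1,\dots,c_k$ of $\tilde v$. Take $c_1=0$ if $u(p)=0$, and take them all nonzero otherwise. Put $P(Y)=\prod_i(Y-c_i)$. Then $f=P(\tilde v)/u$ is holomorphic and has only simple zeros.
3. Choose $\sigma$ so that $-\sigma$ is a regular value of $f'/f$. Then $\tilde\xi=e^{\sigma z}f$ has only simple zeros and only simple critical points.

For small $\sigma$, the map
$$\tilde u:=e^{-\sigma z}u=P(\tilde v)/\tilde\xi\tag{9}$$
is still injective and unramified on $\overline{U_p}$.

As the parameters tend to zero, $\tilde v\to v$ uniformly. Also $\tilde\xi\to\xi$ uniformly on $\partial U_p$, hence on $U_p$ by the maximum principle. For either value of $\rho$, define
$$\tilde x=\tilde\xi^N,\qquad\tilde\lambda=\big(\phi(\tilde\xi)+\tilde v\big)\frac{d\tilde x}{\tilde x},\qquad \tilde y=\frac{\tilde\lambda}{d\tilde x}.$$
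Then $\tilde x$ and $\tilde\lambda$ converge to $x$ and $\lambda$ in the required sense.

**Separation for $\rho\geq 2$.** Let $q\ne q'$ be points of $U_p$ with $\tilde x(q)=\tilde x(q')$. We show that their centres differ.

Suppose first that $\tilde x(q)\neq0$. Then $\tilde y$ is finite at both points, and we need $\tilde y(q)\ne\tilde y(q')$. Write $\tilde\xi(q')=\zeta\tilde\xi(q)$. If $\zeta\ne1$, the claim follows from the bound on $\phi$ and from $|\tilde v|<1$. If $\zeta=1$, equal values of $\tilde y$ would give equal values of $\tilde v$, and hence of $\tilde u$ by (9). This contradicts injectivity.

Suppose next that $\tilde x(q)=0$. Then $\tilde\xi$ is a local coordinate at both points. The centre of $q$ is
$$\Big(N,\ \phi+\tilde v(q),\ 1,\ \frac{d\tilde v}{d\tilde\xi}(q)\Big),$$
and similarly for $q'$; these coordinates satisfy our normalisation. By (9), the centre determines $\tilde u(q)$. Indeed, $\tilde u(q)=\infty$ if $P(\tilde v(q))\ne0$, and otherwise $\tilde u(q)=P'(\tilde v(q))\,(d\tilde v/d\tilde\xi)(q)$. Since $\tilde u$ is injective, the centres differ.

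The perturbed data are therefore reduced, and they form a separated approximation.

**Symmetry of the perturbed correlators.** The critical points of $\tilde x$ are of two types.

* *Type I: critical points of $\tilde\xi$.* These are simple, and $\tilde\xi\ne0$ there, so $\tilde y$ is holomorphic. By (9) and $d\tilde u\ne0$, we have $d\tilde v\neq0$. Hence $d\tilde y=d\tilde v/\tilde x\ne0$ at such a point.
* *Type II: zeros of $\tilde\xi$, when $N\ge2$.* By (3), each difference $\tilde\lambda(z)-\tilde\lambda(w)$ between two sheets at such a point has a pole of order at least $2$.

We claim that type II points contribute nothing to the local recursion. Assume this for the earlier correlators. Those other than $B$ then have poles only at type I points.

Consider a term of (1) at a type II point, with $|Z|=l\ge1$. The only singular factors in its numerator are factors $B(w,w')$ with $w,w'\in\{z\}\cup Z$. There are at most $\lfloor(l+1)/2\rfloor\le l$ of these, each with a double pole. The denominator has a pole of order at least $2l$. So the term is holomorphic, which proves the claim.

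Thus the perturbed correlators are the Eynard–Orantin correlators of the type I points, and they are symmetric. Lemma 7 completes the proof. ∎

### 6.2. Proof of Theorems 2 and 3, (c) ⇒ (b)

By Section 6.1, the local correlators are symmetric. Suppose the global, or pointed, correlators agree with them at all earlier steps of the recursion. By (8) and Lemma 6, the relevant coefficient of $I_p^{\rm all}-I_p^{\rm loc}$ has a pole of order at most $\iota_p$.

If $\iota_p=0$, this difference contributes nothing to (2), whatever the base point. If $\iota_p\le1$, it contributes nothing to the pointed recursion, because $\int_p^zB(z_0,\cdot)$ vanishes at $z=p$. The contribution of $I^{\rm loc}_p$ does not depend on the base point. So the correlators agree at the next step as well. ∎

## 7. Necessity

In each of Theorems 1–3, (b) ⇒ (a) is trivial. We prove (a) ⇒ (c).

For germs $f_0,f_1,f_2$ of holomorphic functions along $X$, put
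$$C(f_0;f_1,f_2)=\sum_{p\in R}\operatorname*{Res}_{z=p}f_0(z)\sum_{w\ne z}\frac{df_1(z)\,df_2(w)+df_2(z)\,df_1(w)}{\lambda(z)-\lambda(w)}.$$
Here $w$ runs over the sheets used by the recursion under consideration.

Let $e_{q,k}$ be the germ equal to $z^k$ at $q$ and to zero at the other points of $X$. Put $\beta_{q,0}(z_0)=\int_o^qB(z_0,\cdot)$. Expanding (2) gives the finite sum
$$\omega_{0,3}(z_0,z_1,z_2)=-\sum_{\alpha_0,\alpha_1,\alpha_2}C(e_{\alpha_0};e_{\alpha_1},e_{\alpha_2})\,\beta_{\alpha_0}(z_0)\beta_{\alpha_1}(z_1)\beta_{\alpha_2}(z_2).$$
An index $(q,0)$ occurs only in the global recursion, and only as $\alpha_0$.

The forms $\beta_{q,k}$ are linearly independent, since $\beta_{q,k}$ has a pole of order exactly $k+1$ at $q$ and no other pole on $X$. So symmetry of $\omega_{0,3}$ implies:

**(S1)** $C$ is symmetric on polynomial germs without constant terms.

**(S2)** In the global recursion, $C(e_{p,0};f_1,f_2)=0$ for all $p\in R$ and all polynomial germs $f_1,f_2$.

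### 7.1. Every point of $R$ is immersed

This argument applies to all three recursions. Take $f_0,f_1,f_2$ supported at one point $p\in R$. Only the sheets $w=\zeta z$ with $\zeta^r=1$, $\zeta\neq1$ contribute. In the second term of $C$, substitute $z\mapsto\zeta^{-1}z$, which exchanges the roles of $z$ and $w$. We get
$$C(f_0;f_1,f_2)=\operatorname*{Res}_{z=0}\sum_{w\ne z}\frac{(f_0(z)-f_0(w))\,f_1'(z)f_2'(w)\,dz\,dw}{\lambda(z)-\lambda(w)}.$$
By (S1), for every $k\ge0$,
$$0=C(z;z^{k+2},f_2)-C(z^{k+2};z,f_2)=L_{pp}\big(P_k(z,w)f_2'(w)\big),$$
where
$$P_k=\frac{(k+2)z^{k+1}(z-w)-(z^{k+2}-w^{k+2})}{(z-w)^2}=\sum_{i=0}^k(i+1)z^iw^{k-i}.$$

The $P_k$ form a basis of $\mathbb C[z,w]$ over $\mathbb C[w]$, and $f_2'$ is an arbitrary polynomial. So $L_{pp}=0$, and $p$ is immersed by (P1).

This completes the proof of **Theorem 1**. Together with Lemma 7, it proves **Theorem 4**. ∎

### 7.2. The global recursion

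Let $f_0,f_1$ be supported at $p\in R$, and let $f_2$ be supported at another point $q$ of the same fibre. For the global and pointed recursions, the definition of $C$ gives
$$C(f_0;f_1,f_2)=L_{pq}\big(f_0(z)f_1'(z)f_2'(w)\big),\qquad C(f_2;f_1,f_0)=0.\tag{10}$$
In the global case, take $f_0=e_{p,0}$. Then (S2) gives $L_{pq}=0$, so $\iota(p,q)=0$ by (P2). This completes the proof of **Theorem 2**. ∎

### 7.3. The pointed recursion

Let $p\in R$, and let $q\ne p$ lie in its fibre. By (S1) and (10), $L_{pq}$ vanishes on all multiples of $z$. Hence $z\in K_{pq}$.

The point $q$ is immersed, since it is in $R$ or is unramified. If the centres agree, one of $\delta a,\delta b$ therefore has nonzero $w$-derivative at the origin. So in all cases $K_{pq}\supset(z,w)$. Thus $\iota(p,q)\le1$, and
$$T_{pq}F=\frac{c_{pq}F(0,0)}z+O(1),\qquad c_{pq}=L_{pq}(1).\tag{11}$$
By (P2), $c_{pq}\ne0$ exactly when $\iota(p,q)=1$. It remains to show that for each $p$ at most one $c_{pq}$ is nonzero.

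By Theorem 1, the local correlators are symmetric, so Lemma 6 applies. The terms of (8) with $|Q|=1$ have at most simple poles, and contribute nothing to the pointed recursion. They are the only terms that occur for $\omega_{0,3}$. Hence $\omega^{\rm pt}_{0,3}=\omega^{\rm loc}_{0,3}$.

The recursion for $\omega_{0,4}$ uses only $B$ and $\omega_{0,3}$, so we may apply (8) again. The only further terms have $Q=\{q,q'\}$ and $Z=\{w,w'\}$, with $w$ near $q$ and $w'$ near $q'$. Their numerator is
$$\sum_{\pi\in S_3}B(z,z_{\pi(1)})B(w,z_{\pi(2)})B(w',z_{\pi(3)}).$$
Write $\beta_q=\beta_{q,1}$. By (11),
$$\omega^{\rm pt}_{0,4}-\omega^{\rm loc}_{0,4}=-\sum_{p\in R}\sum_{\{q,q'\}}c_{pq}c_{pq'}\,\beta_p(z_0)\sum_{\pi\in S_3}\beta_p(z_{\pi(1)})\beta_q(z_{\pi(2)})\beta_{q'}(z_{\pi(3)}),$$
where $p,q,q'$ are distinct points of one fibre.

The coefficient of $\beta_p\otimes\beta_p\otimes\beta_q\otimes\beta_{q'}$ is $-c_{pq}c_{pq'}$. The coefficient of $\beta_q\otimes\beta_p\otimes\beta_p\otimes\beta_{q'}$ is zero, because in every term the first factor is the repeated one. The left side is symmetric, so $c_{pq}c_{pq'}=0$. Therefore $\iota_p\le1$, which completes the proof of **Theorem 3**. ∎

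## 8. Examples

In these examples $\Sigma=\mathbb P^1$ and $B=dz_1dz_2/(z_1-z_2)^2$.

**Admissible points with non-coprime exponents.** For $m,k\ge2$, take
$$x=z^{mk},\qquad\lambda=(z^{k-1}+z^k)\,dz,\qquad R=\{0\}.$$
Here $s_0=k$ divides $r=mk$, so the standard admissibility condition fails. The third alternative in (4) holds, so all correlators are symmetric.

For $m=k=2$, direct calculation from (2) gives
$$\omega_{0,3}=\frac{dz_1dz_2dz_3}{z_1^2z_2^2z_3^2},\qquad\omega_{1,1}=\Big(\frac1{8z^4}+\frac1{2z^3}-\frac1{4z^2}\Big)dz,\qquad\omega_{1,2}=\sum_{i,j}\gamma_{ij}\frac{dz_1dz_2}{z_1^{i+1}z_2^{j+1}}.$$
The nonzero coefficients are
$$\gamma_{11}=\tfrac12,\quad \gamma_{12}=\gamma_{21}=-1,\quad \gamma_{22}=1,\quad \gamma_{13}=\gamma_{31}=\tfrac34,\quad \gamma_{15}=\gamma_{51}=\tfrac58,\quad \gamma_{33}=\tfrac38.$$

The curve $x=z^4$, $\lambda=(z+z^4)\,dz$ has the same pair $(r,s_0)=(4,2)$, but it violates (4). So admissibility is not determined by $(r,s_0)$.

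**Ramified poles that contribute.** Take $x=z^4$, $\lambda=(z^{-3}+z^2)\,dz$ and $R=\{0\}$. Then $(N,\rho,s)=(2,2,3)$, so all correlators are symmetric. Although $s_0=-2$ is negative, the sheet $w=-z$ gives a nonzero $\omega_{0,3}$. Replacing $z^2$ by $z^4$ changes $s$ to $5$ and destroys symmetry.

**The example excluded by Bouchard and Eynard.** Example 3 of [BE] is
$$x=t^3/3-t,\qquad y=(t+1)(t-2),\qquad R=\{\pm1\}.$$
The branches at $t=-1$ and $t=2$ cross transversally, so $\iota_{-1}=1$, while $\iota_1=0$. By Theorem 2 the global recursion fails. Explicitly,
$$\omega^{\rm glob}_{0,3}-\omega^{\rm loc}_{0,3}=\frac19\Big(\frac1{t_0+1}-\frac1{t_0-o}\Big)\Big(\frac1{(t_1+1)^2(t_2-2)^2}+\frac1{(t_1-2)^2(t_2+1)^2}\Big)dt_0\,dt_1\,dt_2 .$$
By Theorem 3, the pointed recursion, which also uses all three sheets, gives the local correlators for every $g$ and $n$.

## References

[ABCO] J. E. Andersen, G. Borot, L. O. Chekhov, N. Orantin, *The ABCD of topological recursion*, arXiv:1703.03307.

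[ABDKS] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Degenerate and irregular topological recursion*, arXiv:2408.02608.

[BBCCN] G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, *Higher Airy structures, W algebras and topological recursion*, Mem. Amer. Math. Soc. 296 (2024); arXiv:1812.08738.

[BBCKS] G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, *Taking limits in topological recursion*, J. London Math. Soc. (2025), doi:10.1112/jlms.70286; arXiv:2309.01654.

[BBD] G. Borot, V. Bouchard, S. S. Datta, *Partial Airy ideals and coloured blobbed topological recursion*, arXiv:2610.33232.

[BE] V. Bouchard, B. Eynard, *Think globally, compute locally*, JHEP 02 (2013) 143; arXiv:1211.2302.

[BHLMR] V. Bouchard, J. Hutchinson, P. Loliencar, M. Meiers, M. Rupert, *A generalized topological recursion for arbitrary ramification*, Ann. Henri Poincaré 15 (2014); arXiv:1208.6035.

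[BKS] G. Borot, R. Kramer, Y. Schüler, *Higher Airy structures and topological recursion for singular spectral curves*, Ann. Inst. Henri Poincaré D 11 (2024), 1–146; arXiv:2010.03512.

[BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, arXiv:1502.00981.

[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.
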